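# Sharp Sobolev regularity for the planar Beltrami equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the principal solution of $\bar\partial f=\mu\,\partial f+\nu\,\overline{\partial f}$, where $|\mu|+|\nu|\le\kappa<1$ and $\mu,\nu$ are compactly supported elements of $F^s_{p,r}$, with $s>0$ and $p,r>2/(2+s)$. We prove that $\bar\partial f\in F^s_{q,r}$ whenever $1/q>1/p+\kappa/(1+\kappa)$, with no condition linking $p$ to $\kappa$. This proves a conjecture of Prats in this range, which contains all Sobolev spaces $W^{s,p}$, and removes the restriction on $p$ that the conjecture retained. For every subcritical pair $(s,p)$ we show that the range of $q$ is optimal and that the endpoint fails. We also prove that $\log\partial f$ inherits the regularity of the coefficients with no loss.

## 1. Introduction

Fix $0<\kappa<1$ and put $K=\frac{1+\kappa}{1-\kappa}$ and $p_\kappa=1+\frac1\kappa$. A *solution* is a $W^{1,2}_{loc}$ function satisfying

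$$\bar\partial f=\mu\,\partial f+\nu\,\overline{\partial f},\qquad |\mu|+|\nu|\le\kappa. \tag{1.1}$$

For compactly supported $\mu,\nu$, the *principal solution* is the homeomorphic solution with $f(z)=z+O(1/z)$ at infinity. We write $F^s_{p,r}$ for the Triebel–Lizorkin spaces on $\mathbb C$. Thus $W^{s,p}=F^s_{p,2}$ for $1<p<\infty$.

### Previously known results

Let $\mu,\nu\in W^{s,p}$. In the supercritical case $sp>2$ there is no loss of regularity [CFMOZ, CMO]. Prats [Pr] proved the following for $0<s<2$ and $1<p<\infty$. If $sp=2$, then $\bar\partial f\in W^{s,q}$ for all $q<p$. If $sp<2$ and $p>K$, then

$$\bar\partial f\in W^{s,q}\qquad\text{for}\quad \frac1q>\frac1p+\frac1{p_\kappa}. \tag{1.2}$$

This improved a result of Clop, Faraco and Ruiz [CFR].

The hypothesis $p>K$ forces $s<2/K$. It comes from inverting the Beltrami operator on $L^q$, which in general requires $1+\kappa<q<p_\kappa$ [AIS]. Prats conjectured that (1.2), and its Triebel–Lizorkin version, hold for all $p>1+\kappa$. (The printed conjecture uses one letter for both the fine index and the new exponent. We read it in accordance with (1.2).) For $s=1$ the Sobolev statement is known: see [CFMOZ] for $\nu=0$ and Baisón, Clop and Orobitg [BCO2] for general $\nu$. Quantitative bounds for $s=1$ and $p\ge2$ are in [DGW]. The standard example, the radial stretching, shows that (1.2) is sharp only in the limit $sp\to2$.

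The function $\log\partial f$ always lies in $BMO$ [Re, Ha, AIPS]. For $\nu=0$ it is known to lie in $W^{s,p}$ when $s=1$, in a range of $p$ [CFMOZ], and when $sp=2$ and $\frac12<s<1$ [BCO1].

### New results

We assume

$$s>0,\qquad \frac2{2+s}<p<\infty,\qquad \frac2{2+s}<r\le\infty. \tag{1.3}$$

This is the usual range in which $F^s_{p,r}$ is described by differences, and it contains all $1\le p<\infty$, $1\le r\le\infty$. Smaller $p$ and $r$ are not treated here.

In Theorems A and B, the coefficients $\mu,\nu\in F^s_{p,r}$ are supported in the closed unit disc $\overline{\mathbb D}$, and $f$ is the principal solution of (1.1).

**Theorem A.**

1. If $\frac1q>\frac1p+\frac1{p_\kappa}$, then
$$\|\bar\partial f\|_{F^s_{q,r}}\le C(\kappa,s,p,q,r)\big(\|\mu\|_{F^s_{p,r}}+\|\nu\|_{F^s_{p,r}}\big).$$
2. If $sp=2$, then $\bar\partial f\in F^s_{q,r}$ for all $q<p$. If $sp>2$, or if $sp=2$ and $p\le1$, then $\bar\partial f\in F^s_{p,r}$.

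Part 1 contains the conjecture in the range (1.3). It also covers $p\le1+\kappa$, where $q<1$, and it covers $s\ge2$. The bound is linear in the norms of the coefficients.

**Theorem B.** The function $\log\partial f$ belongs locally to $F^s_{p,r}$. If $p>1$, then the branch vanishing at infinity satisfies
$$\|\log\partial f\|_{F^s_{p,r}}\le C(\kappa,s,p,r)\big(\|\mu\|_{F^s_{p,r}}+\|\nu\|_{F^s_{p,r}}\big).$$

Since $F^s_{q,r}\subset F^s_{q,\infty}$, the next theorem shows that the losses in Theorem A cannot be reduced.

**Theorem C.** Assume (1.3). In each of the following cases there is $\mu\in F^s_{p,r}$, supported in $\mathbb D$ and with $|\mu|\le\kappa$, whose principal solution (with $\nu=0$) has the stated property.

1. If $sp<2$: $\ \bar\partial f\notin F^s_{q,\infty}$ whenever $0<\frac1q\le\frac1p+\frac1{p_\kappa}$.
2. If $sp=2$ and $p>1$: $\ \bar\partial f\notin F^s_{p,\infty}$.

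At the endpoint $\frac1q=\frac1p+\frac1{p_\kappa}$ we obtain the Lorentz estimate (6.6), whose second index is also optimal when $sp<2$.

### The underlying estimate

Identify $(\mu,\nu)$ with the real-linear map $A\zeta=\mu\zeta+\nu\bar\zeta$, whose norm is $|A|=|\mu|+|\nu|$. Then (1.1) reads $\bar\partial f=A\,\partial f$. Write $Df=(\partial f,\bar\partial f)$ and $|Df|=|\partial f|+|\bar\partial f|$.

Fix an integer $N\ge0$ and numbers $0<\sigma<N+1$ and $1<u<2$. *Polynomial* always means a polynomial in $x,y$ of degree at most $N$, possibly vector valued. For a disc $B$, let $\lambda B$ be the concentric dilate, and put

$$\langle g\rangle_{v,B}=\Big(\frac1{|B|}\int_B|g|^v\Big)^{1/v},\qquad \operatorname{osc}(g,B)=\min_{P\text{ polynomial}}\langle g-P\rangle_{u,B}.$$

**Theorem D.** Let $k\ge1$ be an integer, let $f$ solve (1.1) in $2^kB$, and set
$$\Theta=\max\Big\{2^{-k\sigma},\ \max_{0\le i\le k}2^{-i\sigma}\operatorname{osc}(A,2^iB)\Big\}.$$
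Then
$$\operatorname{osc}(Df,B)\le C\,\Theta\max_{1\le i\le k}\langle Df\rangle_{1,2^iB}.$$
If $f$ is a homeomorphism of $\mathbb C$ solving (1.1) in $\mathbb C$, then also
$$\operatorname{osc}(\log\partial f,B)\le C\,\Theta .$$
Here $C=C(\kappa,N,\sigma,u)$.

No smallness or continuity of $A$ is assumed. The proof is perturbative at scales where $A$ is nearly constant, and uses only classical bounds at the other scales. The exponent $q$ enters afterwards, through Hölder's inequality, so no operator has to be inverted on $L^q$.

The approach is in the tradition of pointwise regularity theory [CZ]. Comparing approximate solutions on consecutive dyadic discs is a device from Schauder theory; see Wang [Wa]. Oscillation estimates were used to obtain Triebel–Lizorkin regularity for the $p$-Laplacian in [BDW].

## 2. Standard facts

In Sections 2–5, constants depend only on $\kappa,N,\sigma,u$. Put $\kappa_1=(1+\kappa)/2$. For a disc $B$ of radius $t$, write
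$$\|g\|_{m,B}=\max_{i\le m}\,t^i\sup_B|D^ig|.$$
We use freely that all norms on polynomials are equivalent. We also use the basic theory of quasiconformal maps in [AIM]: quasisymmetry, compactness, Stoïlow factorization, and holomorphic dependence on parameters. The Beurling transform is $\mathcal B$, and the centred maximal operator is $M$.

**(S1)** There is $p_0=p_0(\kappa)>2$ such that every solution in $B$ satisfies
$$\langle Df\rangle_{p_0,\frac34B}\le C\langle Df\rangle_{1,B}.$$
This follows from the Caccioppoli inequalities in $L^2$ and $L^{p_0}$ [AIM, §5.4] and the Sobolev–Poincaré inequality.

**(S2)** Let $P$ be a polynomial coefficient with $|P|\le\kappa_1$ on $B$. Let $w\in W^{1,2}_{loc}(B)$ satisfy $\bar\partial w-P\partial w=H$, with $H$ smooth. Then $w$ is smooth, and
$$\|Dw\|_{m,\frac12B}\le C_m\big(\langle Dw\rangle_{1,B}+\|H\|_{m+2,B}\big).$$
This is the usual interior estimate, obtained from difference quotients, the $L^2$ Caccioppoli inequality and Sobolev embedding.

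**(S3)** Let $A_*$ be constant with $|A_*|\le\kappa$. If $\|Q-A_*\|_{C^1(\mathbb C)}$ is small enough, then $I-Q\mathcal B$ is invertible on $L^u$, $L^2$ and $W^{1,p_0}$, with uniform bounds. The inverses agree on intersections.

Indeed, on $\mathbb R^2$-valued functions, $I-A_*\mathcal B$ is a Fourier multiplier with symbol $I-A_*b(\xi)$, where $b(\xi)$ is the rotation matrix given by $\bar\xi/\xi$. Since $|A_*b(\xi)|\le\kappa$, the inverse symbol satisfies Mikhlin's conditions uniformly. A Neumann series then inverts $I-Q\mathcal B$.

## 3. Comparison with a smooth equation

The point of the next lemma is that the same exponent $u$ appears on both sides, however close $u$ is to $1$.

**Lemma 3.1.** There is $\varepsilon_0\in(0,\kappa_1-\kappa)$ with the following property. Let $f$ be a solution in $B$. Let $P$ be a polynomial with $\sup_B|P-A_*|\le\varepsilon_0$ for some constant $A_*$ with $|A_*|\le\kappa$. Then there is a smooth solution $g$ of $\bar\partial g=P\partial g$ in $\frac12B$ such that
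$$\langle Df-Dg\rangle_{u,\frac12B}\le C\,\langle A-P\rangle_{u,B}\,\langle Df\rangle_{1,B}.$$

*Proof.* Assume $B=\mathbb D$, $f(0)=0$ and $\langle Df\rangle_{1,B}=1$. By (S1), the norms of $f$ in $W^{1,p_0}(\frac34B)$ and $L^\infty(\frac34B)$ are at most $C$.

Take cutoffs with values in $[0,1]$: $\eta\in C_c^\infty(\frac34B)$ equal to $1$ on $\frac12B$, and $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac34B$. Put
$$Q=A_*+\chi(P-A_*),\qquad E=(A-P)\mathbf 1_{\frac34B},\qquad F=\eta f.$$
Then $|E|\le2$ and $|Q+E|\le\kappa_1$ on $\mathbb C$. If $\varepsilon_0$ is small, (S3) applies to $Q$. Since $\eta$ is real,
$$\bar\partial F-Q\partial F=H+E(\partial F-f\partial\eta),\qquad H:=f\bar\partial\eta-Q(f\partial\eta).$$
The function $H$ vanishes on $\frac12B$ and has norm at most $C$ in $L^2\cap W^{1,p_0}$.

Let $\gamma=(I-Q\mathcal B)^{-1}H$. By (S3) and Sobolev embedding, $\|\mathcal B\gamma\|_\infty\le C$. Choose $g\in W^{1,2}_{loc}$ with $\bar\partial g=\gamma$ and $\partial g=\mathcal B\gamma$. In $\frac12B$ it solves $\bar\partial g=P\partial g$, so it is smooth there.

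The function $h=\bar\partial F-\gamma\in L^2$ satisfies
$$(I-Q\mathcal B)h=E\,\mathcal Bh+Eb,\qquad b:=\mathcal B\gamma-f\partial\eta,\qquad\|b\|_\infty\le C. \tag{3.1}$$
Since $\mathcal B$ is an isometry of $L^2$ and $|Q+E|\le\kappa_1$, we get $\|h\|_2\le C\|E\|_2$.

Define $v$ by $\frac1v+\frac12=\frac1u$. Both $v$ and $2$ exceed $u$, and $E$ is bounded. Hence
$$\|E\,\mathcal Bh\|_u\le C\|E\|_v\|E\|_2\le C\|E\|_u^{u/v+u/2}=C\|E\|_u .$$
Now (3.1) and (S3) give $\|h\|_u+\|\mathcal Bh\|_u\le C\|E\|_u$. On $\frac12B$ we have $Df-Dg=(\mathcal Bh,h)$. ∎

## 4. The logarithm of the derivative

In this section $f$ is a quasiconformal homeomorphism of $\mathbb C$ with $|\bar\partial f|\le\kappa|\partial f|$. Put $\mu_f=\bar\partial f/\partial f$, and let $\operatorname{Log}$ be the principal logarithm. We define $\log\partial f$ through difference quotients, following [AIPS].

Since $f$ preserves orientation, $\frac{f(w)-f(z)}{w-z}$ has a continuous logarithm $\Lambda(z,w)$ on the connected set $\{z\ne w\}$. The difference $\Lambda(z,w)-\Lambda(w,z)$ is constant and antisymmetric, so $\Lambda$ is symmetric.

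At almost every $z$, the map $f$ is differentiable with $\partial f(z)\neq0$. There we set
$$L(z)=\log\partial f(z):=\lim_{t\downarrow0}\Lambda(z,z+t)-\operatorname{Log}(1+\mu_f(z)). \tag{4.1}$$
Then $e^L=\partial f$. The function $L$ is continuous wherever $f$ is conformal, and it is unique up to one additive constant in $2\pi i\mathbb Z$.

The first lemma is a form of the known $BMO$ bound. The use of holomorphic motions follows [AIPS].

**Lemma 4.1.** For all $z\in\mathbb C$ and $t>0$,
$$\langle L-\Lambda(z,z+t)\rangle_{2,B(z,t)}\le C.$$

*Proof.* After composing with similarities, assume $z=0$, $t=1$, $f(0)=0$, $f(1)=1$ and $\Lambda(0,1)=0$. For $\lambda\in\mathbb D$, let $f_\lambda$ be the quasiconformal map fixing $0$ and $1$ with dilatation $\lambda\mu_f/\kappa$.

The difference quotients of $f_\lambda$ have a jointly continuous logarithm $\Lambda_\lambda$, holomorphic in $\lambda$, with $\Lambda_0=0$. Since $\Lambda_\lambda(0,1)=0$ for all $\lambda$, we have $\Lambda_\kappa=\Lambda$. The Schwarz integral formula gives
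$$|\Lambda(w,w+\tau)|^2\le C\int_{|\lambda|=\kappa_1}\log^2\frac{|f_\lambda(w+\tau)-f_\lambda(w)|}{\tau}\,|d\lambda| . \tag{4.2}$$

Let $|\lambda|=\kappa_1$, and let $J_\lambda$ be the Jacobian of $f_\lambda$. By quasisymmetry, the square of the quotient in (4.2) is comparable to $X=\langle J_\lambda\rangle_{1,B(w,\tau)}$. For $\theta>0$, Jensen's inequality therefore bounds the integrand by
$$C_\theta(X+X^{-\theta})\le C_\theta\langle J_\lambda+J_\lambda^{-\theta}\rangle_{1,B(w,\tau)}.$$
For small $\theta=\theta(\kappa)$ we have
$$\int_{2\mathbb D}(J_\lambda+J_\lambda^{-\theta})=\int_{f_\lambda(2\mathbb D)}\big(1+J_{f_\lambda^{-1}}^{1+\theta}\big)\le C,$$
by the normalization and by (S1) for $f_\lambda^{-1}$, with $\kappa_1$ in place of $\kappa$. Integrate (4.2) over $w\in\mathbb D$, let $\tau\downarrow0$, and apply Fatou's lemma. ∎

The next lemma transfers an approximation of $Df$ to $L$ with no loss, although $\partial f$ may be small or wind on a small set.

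**Lemma 4.2.** There is $\delta\in(0,\frac14]$ with the following property. Let $T=(c,d)\in\mathbb C^2$ with $c\ne0$ and $|d|\le\kappa_1|c|$. Let $G=(G',G'')$ be measurable with $|G-T|\le\delta|c|$ on $16B$. Then
$$\inf_{a\in\mathbb C}\langle L-\operatorname{Log}(G'/c)-a\rangle_{u,B}\le C|c|^{-1}\langle Df-G\rangle_{u,16B}.$$

*Proof.* Assume $B=\mathbb D$ and, replacing $f$ by $f/c$, assume $c=1$. Note that $|\operatorname{Log}G'|\le1$. Put
$$e=|Df-G|\mathbf 1_{16\mathbb D},\qquad\Omega=\{Me>\delta\},\qquad\Gamma=2\mathbb D\setminus\Omega .$$
The set $\Omega$ is open, and $|\Omega|\le C\delta^{-u}\|e\|_u^u$. If $|\Omega|\ge\pi/4$, then $\|e\|_u$ is bounded below and Lemma 4.1 gives the claim. So assume $|\Omega|<\pi/4$.

*The good set.* Let $z\in\Gamma$. For $t\le8$ we have $\langle Df-T\rangle_{1,B(z,t)}\le2\delta$. By (S1), it follows that $\langle Df-T\rangle_{p_0,B(z,t)}\le C$ for $t\le4$.

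Interpolate to an exponent in $(2,p_0)$ and apply Morrey's inequality. For some $\theta=\theta(\kappa)>0$ this gives
$$|f(w)-f(z)-(w-z)-d\,\overline{(w-z)}|\le C\delta^\theta|w-z|\qquad(|w-z|\le4).$$
Fix $\delta$ with $C\delta^\theta\le(1-\kappa_1)/2$. Then
$$\Big|\frac{f(w)-f(z)}{w-z}-1\Big|\le\frac{1+\kappa_1}2<1\qquad(z\in\Gamma,\ 0<|w-z|\le4).$$
On this punctured disc, $\Lambda(z,\cdot)$ differs from the principal logarithm of the quotient by a constant $2\pi i\,n(z)$. Any two points of $\Gamma$ are at distance less than $4$, so the symmetry of $\Lambda$ shows that $n(z)$ is constant on $\Gamma$. Subtracting this constant, we may assume
$$\Lambda(z,w)=\operatorname{Log}\frac{f(w)-f(z)}{w-z},\qquad|\Lambda(z,w)|\le C\qquad(z\in\Gamma,\ 0<|w-z|\le4). \tag{4.3}$$

By (4.1) and (4.3), $|\operatorname{Im}L|<\pi$ almost everywhere on $\Gamma$, so $L=\operatorname{Log}\partial f$ there. Almost everywhere on $\Gamma$, both $\partial f$ and $G'$ lie within $\frac12$ of $1$. Hence
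$$|L-\operatorname{Log}G'|\le2e\quad\text{a.e. on }\Gamma. \tag{4.4}$$

*The bad set.* For $w\in\Omega\cap\mathbb D$ let $\rho(w)=\operatorname{dist}(w,\Omega^c)$. Since $|\Omega|<\pi/4$, we have $\rho(w)<\frac12$. By Vitali's lemma there are disjoint discs $B(w_i,\rho_i)\subset\Omega$, with $\rho_i=\rho(w_i)$, whose fivefold dilates cover $\Omega\cap\mathbb D$.

Choose $z_i\in\Gamma$ with $|z_i-w_i|=\rho_i$. The discs $B(z_i,6\rho_i)$ cover $\Omega\cap\mathbb D$. By Lemma 4.1 and (4.3), $\langle L\rangle_{u,B(z_i,6\rho_i)}\le C$. Therefore
$$\int_{\Omega\cap\mathbb D}|L-\operatorname{Log}G'|^u\le C\sum_i\rho_i^2\le C|\Omega|\le C\|e\|_u^u .$$
Together with (4.4), this proves the lemma. ∎

## 5. Proof of Theorem D

Write $B_j=B(0,2^{-j})$. We first treat coefficients that are nearly constant.

**Proposition 5.1.** There are $\varepsilon>0$ and an integer $n_0\ge 6$ with the following property. Let $f$ be a solution in $B_0$ with $\langle Df\rangle_{1,B_0}=1$, and let $n\ge n_0$. Suppose that, for some constant $A_*$ with $|A_*|\le\kappa$,
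$$\langle A-A_*\rangle_{u,B_0}\le\varepsilon,\qquad\operatorname{osc}(A,B_j)\le\varepsilon2^{-j\sigma}\quad(0\le j\le n). \tag{5.1}$$
Then $\operatorname{osc}(Df,B_n)\le C2^{-n\sigma}$. If $f$ is a homeomorphism of $\mathbb C$ solving (1.1) in $\mathbb C$, then also $\operatorname{osc}(\log\partial f,B_n)\le C2^{-n\sigma}$.

*Proof.* Until $\varepsilon$ is fixed in Step 4, the constants are uniform for all sufficiently small $\varepsilon$.

**Step 1: smooth approximations.** Let $P_j$ realize $\operatorname{osc}(A,B_j)$. By (5.1),
$$\sup_{B_0}|P_0-A_*|\le C\varepsilon,\qquad\sup_{B_j}|P_{j+1}-P_j|\le C\varepsilon2^{-j\sigma}\quad(j<n).$$
Hence $\sup_{B_j}|P_j-A_*|\le C\varepsilon\le\varepsilon_0$ for $j\le n$.

Put $m_j=\langle Df\rangle_{1,B_j}$, so that $m_{j+1}\le4m_j$. Lemma 3.1 gives solutions $g_j$ of $\bar\partial g_j=P_j\partial g_j$ in $B_{j+1}$. By that lemma and (S2), the functions $G_j=Dg_j$ satisfy
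$$\langle Df-G_j\rangle_{u,B_{j+1}}\le C\varepsilon2^{-j\sigma}m_j,\qquad\|G_j\|_{N+3,B_{j+2}}\le Cm_j. \tag{5.2}$$

In $B_{j+2}$, the difference $w=g_{j+1}-g_j$ solves
$$\bar\partial w-P_{j+1}\partial w=(P_{j+1}-P_j)\partial g_j .$$
By (5.2), both $\langle Dw\rangle_{1,B_{j+2}}$ and the norm $\|\cdot\|_{N+3,B_{j+2}}$ of the right side are at most $C\varepsilon2^{-j\sigma}m_j$. So (S2) gives
$$\|G_{j+1}-G_j\|_{N+1,B_{j+3}}\le C\varepsilon2^{-j\sigma}m_j\qquad(j<n). \tag{5.3}$$

On $B_{j+2}$, write $Df=(Df-G_j)+G_0+\sum_{i<j}(G_{i+1}-G_i)$. We obtain
$$m_{j+2}\le C_0+C_0\varepsilon\sum_{i\le j}2^{-i\sigma}m_i ,$$
where we may take $C_0\ge2$. If $C_0\varepsilon\sum_{i\ge0}2^{-i\sigma}\le\frac12$, induction gives $m_j\le2C_0$ for all $j\le n$. Thus the factors $m_j$ in (5.2) and (5.3) can be dropped.

**Step 2: summation.** Let $J$ be a fixed integer. Suppose that smooth functions $H_J,\dots,H_n$ satisfy
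$$\|H_J\|_{N+1,B_{J+2}}\le C,\qquad\|H_{j+1}-H_j\|_{N+1,B_{j+3}}\le C2^{-j\sigma}. \tag{5.4}$$
Since $\sigma<N+1$,
$$\sup_{B_{j+2}}|D^{N+1}H_j|\le C_J+C\sum_{i<j}2^{i(N+1-\sigma)}\le C_J2^{j(N+1-\sigma)}.$$
Taylor's formula then gives
$$\operatorname{osc}(H_j,B_{j+2})\le C_J2^{-j\sigma}. \tag{5.5}$$
Take $H_j=G_j$, $J=0$ and $j=n-2$. Together with (5.2), this proves $\operatorname{osc}(Df,B_n)\le C2^{-n\sigma}$.

**Step 3: nondegeneracy.** From now on $f$ is a homeomorphic solution in $\mathbb C$. We claim that there is $c_1>0$ such that $|G_0(0)|\ge c_1$ whenever $\varepsilon\le c_1$.

Suppose not. Then there are $f^{(i)},A^{(i)},G_0^{(i)}$ as above with $\varepsilon_i\to0$ and $G_0^{(i)}(0)\to0$. Normalize $f^{(i)}(0)=0$. By (S1) and quasisymmetry, the maps are locally uniformly bounded. By the Caccioppoli inequality, $\sup_{2B_0}|f^{(i)}|$ is bounded below. So a subsequence converges, locally uniformly and weakly in $W^{1,2}_{loc}$, to a quasiconformal homeomorphism $\phi$.

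Along a further subsequence, $A^{(i)}$ converges in $L^2(B_0)$ to a constant $A_*$. Thus $\bar\partial\phi=A_*\partial\phi$ in $B_0$, and $\phi$ is smooth there. By (5.2), $Df^{(i)}-G_0^{(i)}\to0$ in $L^u(B_1)$, and $|G_0^{(i)}(z)|\le|G_0^{(i)}(0)|+C|z|$ on $B_2$. Hence $|D\phi(z)|\le C|z|$ on $B_2$.

The derivative $\phi_x$ solves the same constant coefficient equation, so it is quasiregular in $B_0$. It vanishes at $0$. It does not vanish identically, because $|\phi_x|\ge(1-\kappa)|\partial\phi|$. By Stoïlow factorization, $0$ is an isolated zero of positive index.

The functions $(\phi(\cdot+t)-\phi)/t$ converge to $\phi_x$ uniformly near $0$. They therefore have zeros for small $t>0$. This contradicts the injectivity of $\phi$ and proves the claim.

**Step 4: the logarithm.** Put $T=G_0(0)=(c,d)$. Since $d=P_0(0)c$, we have $|d|\le\kappa_1|c|$ and $|c|\ge c_1/2$. By (5.2) and (5.3),
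$$\sup_{B_{j+2}}|G_j-T|\le C(\varepsilon+2^{-j}).$$
Fix $\varepsilon$ and $J$ so that the right side is at most $\delta c_1/2$ for $j\ge J$, with $\delta$ as in Lemma 4.2. Put $n_0=J+6$.

For $J\le j\le n$, define $H_j=\operatorname{Log}(\partial g_j/c)$ on $B_{j+2}$. On $B_{j+3}$,
$$H_{j+1}-H_j=(\partial g_{j+1}-\partial g_j)\int_0^1\frac{d\tau}{(1-\tau)\partial g_j+\tau\partial g_{j+1}},$$
and the denominator has modulus at least $|c|/2$. So (5.2) and (5.3) imply (5.4), and hence (5.5).

Apply Lemma 4.2 with $B=B_n$ and $G=G_{n-6}$, noting that $16B_n=B_{n-4}$. We get
$$\operatorname{osc}(L,B_n)\le C\langle Df-G_{n-6}\rangle_{u,B_{n-4}}+C\operatorname{osc}(H_{n-6},B_{n-4})\le C2^{-n\sigma}.\qquad∎$$

*Proof of Theorem D.* We have $2^{-k\sigma}\le\Theta\le1$. Let $n$ be the largest integer with $\Theta\le2^{-n\sigma}$. Then $0\le n\le k$ and $2^{-n\sigma}<2^\sigma\Theta$. Rescale so that $2^nB=B_0$. Then $B=B_n$, and
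$$\operatorname{osc}(A,B_j)\le2^{(n-j)\sigma}\Theta\le2^{-j\sigma}\qquad(0\le j\le n).$$

Let $P_j$ realize these oscillations, and put $\alpha=\min(\sigma,\frac12)$. Since $|A|\le1$, we have $\sup_{B_0}|P_0|\le C$. Also $\sup_{B_j}|P_{j+1}-P_j|\le C2^{-j\sigma}$. Hence
$$\sup_{B_j}|DP_j|\le C+C\sum_{i<j}2^{i(1-\sigma)}\le C2^{j(1-\alpha)}.$$
It follows that
$$\langle A-A_{B_j}\rangle_{u,B_j}\le C_12^{-j\alpha}\qquad(0\le j\le n),$$
where $A_{B_j}$ is the mean of $A$ on $B_j$, and we may take $C_1\ge1$. Note that $|A_{B_j}|\le\kappa$. Fix $j_0$ with $C_12^{-j_0\alpha}\le\varepsilon$.

Suppose $n\ge j_0+n_0$. After rescaling $B_{j_0}$ to the unit disc, (5.1) holds with $n-j_0$ in place of $n$. If $Df$ vanishes on $B_{j_0}$ there is nothing to prove. Otherwise, multiply $f$ by a positive constant and apply Proposition 5.1. Since $B_{j_0}=2^{n-j_0}B$, both assertions follow.

Suppose $n<j_0+n_0$. Then $\Theta$ is bounded below. In this case it suffices to note that $\operatorname{osc}(Df,B)\le C\langle Df\rangle_{1,2B}$ by (S1), and that $\operatorname{osc}(L,B)\le C$ by Lemma 4.1. ∎

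## 6. Proofs of Theorems A and B

Assume (1.3). Take $N=\lfloor s\rfloor$ and $s<\sigma<N+1$. By (1.3), we can choose $u\in(1,2)$ with
$$s>2\Big(\frac1{\min(p,r)}-\frac1u\Big).$$
Constants may now depend on $s,p,q,r$. Define
$$Sg(z)=\Big\|\big(2^{js}\operatorname{osc}(g,B(z,2^{-j}))\big)_{j\in\mathbb Z}\Big\|_{\ell^r},$$
and let $S_+g$ be the same expression restricted to $j\ge1$. We use three published facts about function spaces.

**(F1) Oscillations.** For these parameters, $\|S_+g\|_p\le C\|g\|_{F^s_{p,r}}$. This is one half of the characterization in [T2, Theorem 3.5.1]; see also [HW].

**(F2) Local means** ([Ry], [T3, Theorem 1.10]). Fix a nonzero radial function $\psi_0\ge0$ in $C_c^\infty(\mathbb D)$. Put $\psi=\Delta^{N+1}\psi_0$, and $\psi_j=4^j\psi(2^j\cdot)$ for $j\ge1$. For all $0<q<\infty$, $0<r\le\infty$ and all tempered distributions $g$,
$$\|g\|_{F^s_{q,r}}\approx\|\psi_0*g\|_q+\Big\|\,\big\|(2^{js}\psi_j*g)_{j\ge1}\big\|_{\ell^r}\Big\|_q .$$

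Since $\psi$ annihilates polynomials, $|\psi_j*g(z)|\le C\operatorname{osc}(g,B(z,2^{-j}))$. So, for $g\in L^u$ supported in a fixed disc and for every $0<q<\infty$,
$$\|g\|_{F^s_{q,r}}\le C\big(\|g\|_1+\|S_+g\|_q\big). \tag{6.1}$$

**(F3) Embeddings** (see [RS, Chapter 2] and [Pr, §2.1]). We have $F^s_{p,r}\subset L^u_{loc}$. If $sp=2$, then $F^s_{p,\infty}\subset VMO$. If $sp>2$, or if $sp=2$ and $p\le1$, then $F^s_{p,r}\subset L^\infty$.

### Pointwise inequalities

Let $f$ be the principal solution, and let $L=\log\partial f$ be the branch vanishing at infinity. Fix $z$ and put $a_j=2^{js}\operatorname{osc}(A,B(z,2^{-j}))$. Letting $k\to\infty$ in Theorem D gives
$$2^{js}\operatorname{osc}(L,B(z,2^{-j}))\le C\sup_{i\ge0}2^{-i(\sigma-s)}a_{j-i}.$$
The same bound holds for $Df$, with the extra factor $M(Df)(z)$. Since $\sigma>s$, the $\ell^r$ norm in $j$ of the right side is at most $C\|(a_j)\|_{\ell^r}$. Hence, almost everywhere,
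$$SL\le C\,SA,\qquad S(Df)\le C\,SA\cdot M(Df). \tag{6.2}$$

Put $a=\|\mu\|_{F^s_{p,r}}+\|\nu\|_{F^s_{p,r}}$. By (F3), $\|A\|_1\le C\|A\|_u\le Ca$. For $j\le0$ we have $\operatorname{osc}(A,B(z,2^{-j}))\le\|A\|_u$. Together with (F1), this gives
$$\|SA\|_{L^p(R\mathbb D)}\le C_R\,a\qquad(R>0). \tag{6.3}$$

The function $h=\bar\partial f$ satisfies $h=A(1+\mathcal Bh)$. Thus $\|h\|_2\le\|A\|_2/(1-\kappa)$, and
$$\|h\|_1\le\|A\|_1+\|A\|_2\|h\|_2\le C\|A\|_1\le C\min(1,a). \tag{6.4}$$

### Proof of Theorem A, part 1

The function $S_+h$ vanishes outside $2\mathbb D$. Let $\frac1q=\frac1p+\frac1v$ with $0<v\le\infty$. By (6.1)–(6.4) and Hölder's inequality,
$$\|\bar\partial f\|_{F^s_{q,r}}\le Ca\,\big(1+\|M(Df)\|_{L^v(2\mathbb D)}\big). \tag{6.5}$$

Astala's theorem ([As], [AIM, §13.2]) gives $\|Df\|_{L^{p_\kappa,\infty}(2\mathbb D)}\le C(\kappa)$. Outside $2\mathbb D$ we have $|Df|\le C$ by (6.4). Since $M$ is bounded on $L^{p_\kappa,\infty}$, we get $\|M(Df)\|_{L^{p_\kappa,\infty}(2\mathbb D)}\le C$. The hypothesis on $q$ says precisely that $v<p_\kappa$, so (6.5) proves part 1. ∎

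Hölder's inequality in Lorentz spaces gives, in the same way, the endpoint estimate
$$\|S_+(\bar\partial f)\|_{L^{q_*,p}}\le Ca,\qquad\frac1{q_*}=\frac1p+\frac1{p_\kappa}. \tag{6.6}$$

### Proof of Theorem B

By (6.4), $|\partial f(z)-1|=|\mathcal Bh(z)|\le C\min(1,a)|z|^{-2}$ for $|z|\ge2$. The function $L$ is holomorphic there. So Cauchy's estimates give a constant $R\ge 2$, independent of $A$, such that
$$|D^iL(z)|\le C_i\,a\,|z|^{-2}\qquad(|z|\ge R,\ i\ge0). \tag{6.7}$$

By (6.2) and (6.3), there is a point $z\in\mathbb D$ with $SL(z)\le Ca$. Using one dyadic disc centred at $z$ that contains $2R\mathbb D$, we find a polynomial $P$ with $\|L-P\|_{L^u(2R\mathbb D)}\le Ca$. By (6.7), the $L^u$ norm of $P$ on $\{R<|z|<2R\}$ is at most $Ca$. Hence the same is true on $2R\mathbb D$, and so $\|L\|_{L^u(2R\mathbb D)}\le Ca$.

Fix $\chi\in C_c^\infty(\mathbb C)$ equal to $1$ on $(R+2)\mathbb D$. Then $\|\chi L\|_1\le Ca$. The function $S_+(\chi L)$ has compact support and equals $S_+L$ on $(R+1)\mathbb D$. Elsewhere it is at most $Ca$, by (6.7) and Taylor's formula. So (6.1)–(6.3) give
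$$\|\chi L\|_{F^s_{p,r}}\le Ca.$$

The remainder $(1-\chi)L$ is smooth, which proves the local statement. If $p>1$, then by (6.7) the remainder has norm at most $Ca$ in $W^{N+1,p}\subset F^s_{p,r}$. ∎

### Proof of Theorem A, part 2

We have $|Df|\le2e^{|L|}$. If $sp=2$, then $\chi L\in VMO$ by (F3). The John–Nirenberg inequality gives $Df\in L^v_{loc}$ for every $v<\infty$, and (6.5) applies for every $q<p$.

If $sp>2$, or if $sp=2$ and $p\le1$, then $L$ is bounded by (F3). So (6.5) applies with $v=\infty$. ∎

## 7. Proof of Theorem C

Let $m:(0,\infty)\to[0,\kappa]$ be smooth and vanish for $t\ge\frac34$. Put
$$R(t)=\exp\int_t^\infty\frac{2m(\tau)}{1+m(\tau)}\frac{d\tau}\tau,\qquad f(z)=zR(|z|).$$
With $m$ and $R$ evaluated at $|z|$, direct computation gives
$$\partial f=\frac R{1+m},\qquad\bar\partial f=-\frac z{\bar z}\,\frac{mR}{1+m}. \tag{7.1}$$
The function $tR(t)$ is increasing. For $t\le1$ we have $R(t)\le t^{-2/p_\kappa}$, where $2/p_\kappa<1$. So $f$ is the principal solution for
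$$\mu(z)=-m(|z|)\,z/\bar z,\qquad \nu=0.$$

### The subcritical case

We add small, rapid oscillations to the extremal radial stretching. Let $sp<2$, and let $q_*$ be as in (6.6). Choose an integer $b$ with $bs>2/p$. Then $b\ge2$. Put
$$c_n=\big((n+2)\log^2(n+2)\big)^{-1/p},\qquad\delta_n=c_n\,4^{n/p}\,2^{-bns}.$$
The sequence $\delta_n$ decays geometrically. The sequence $c_n$ lies in $\ell^p$, but in no $\ell^\tau$ with $\tau<p$.

Take smooth functions $\chi,\varphi$ with values in $[0,1]$. Let $\chi=1$ on $(0,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. Let $\varphi$ be supported in $(1,2)$ and equal to $1$ on $[\frac54,\frac74]$. For a large integer $n_1$, define
$$m(t)=\kappa\chi(t)-\sum_{n\ge n_1}\delta_n\,\varphi(2^nt)\big(1+\cos(2^{bn}t)\big).$$
Then $0\le m\le\kappa$.

*The coefficient lies in $F^s_{p,r}$.* Let $2^{-n}\le|z|<2^{1-n}$ with $n\ge0$. For $t\le|z|/2$, apply Taylor's formula separately to the two parts of $m$. Since $\delta_{n+1}\approx\delta_n$, this gives
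$$\operatorname{osc}(\mu,B(z,t))\le C(t/|z|)^{N+1}+C\delta_n\min\{1,(2^{bn}t)^{N+1}\}.$$
For $t>|z|/2$ the oscillation is at most $1$. Summing over dyadic $t$,
$$S_+\mu(z)\le C\big(|z|^{-s}+c_n4^{n/p}\big).$$
The function $S_+\mu$ vanishes outside $2\mathbb D$. Since $sp<2$ and $(c_n)\in\ell^p$, it lies in $L^p$. By (6.1), $\mu\in F^s_{p,r}$.

*A lower bound for the solution.* For $t\le1$, write $R(t)=t^{-2/p_\kappa}e^{-\beta(t)}$, where
$$\beta(t)=\int_t^1\Big(\frac{2\kappa}{1+\kappa}-\frac{2m(\tau)}{1+m(\tau)}\Big)\frac{d\tau}\tau .$$
The function $\beta$ is bounded because $\sum\delta_n<\infty$. Put $\Phi(z)=-(z/\bar z)|z|^{-2/p_\kappa}$, and
$$E_n=\Big\{z:\ \tfrac43\le2^n|z|\le\tfrac53,\ \ |\cos(2^{bn}|z|)|\ge\tfrac12\Big\}.$$
For large $n$ we have $|E_n|\ge c4^{-n}$.

Let $z\in E_n$ and $w=z-2^{-bn}y$ with $|y|\le1$. For large $n$ we have $\varphi(2^n|w|)=1$. The following hold uniformly as $n\to\infty$, where the dot is the Euclidean inner product:

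- $\Phi(w)=\Phi(z)(1+o(1))$;
- $\beta(|w|)=\beta(|z|)+O(\delta_n2^{n-bn})$;
- $2^{bn}|w|=2^{bn}|z|-y\cdot z/|z|+o(1)$.

Expanding $m/(1+m)$ about $m=\kappa$ in (7.1), we obtain
$$e^{\beta(|z|)}\bar\partial f(w)=\frac\kappa{1+\kappa}\Phi(w)-\frac{\delta_n\Phi(z)}{(1+\kappa)^2}\Big[1+\cos\Big(2^{bn}|z|-y\cdot\frac z{|z|}\Big)+o(1)\Big].$$

Integrate this against the kernel $\psi(y)$ of (F2). By Taylor's formula, the first term contributes $O(2^{(n-bn)(N+1)}|\Phi(z)|)$. This is $o(\delta_n|\Phi(z)|)$, because $N+1>s$ and
$$2^{(n-bn)s}/\delta_n=2^{n(s-2/p)}/c_n\to0 .$$
The constant in the bracket contributes nothing. Since $\psi$ is radial, the cosine contributes $\gamma\cos(2^{bn}|z|)$, where
$$\gamma=\int\psi(y)\cos y_1\,dy=(-1)^{N+1}\int\psi_0(y)\cos y_1\,dy\ne0 .$$

Put $V=\sup_{j\ge1}2^{js}|\psi_j*\bar\partial f|$. Taking $j=bn$, we conclude that for large $n$
$$V\ge c\,2^{bns}\,\delta_n\,4^{n/p_\kappa}=c\,c_n4^{n/q_*}\qquad\text{on }E_n. \tag{7.2}$$
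The sets $E_n$ are disjoint and $q_*<p$, so $\int V^{q_*}\ge c\sum_n c_n^{q_*}=\infty$. Since $V$ has compact support, $V\notin L^q$ for any $q\ge q_*$. By (F2), $\bar\partial f\notin F^s_{q,\infty}$. This proves part 1.

Moreover, (7.2) shows that the decreasing rearrangement satisfies $V^*(c4^{-n})\ge c\,c_n4^{n/q_*}$. Hence $V\notin L^{q_*,\tau}$ for $\tau<p$. Since $V\le CS_+(\bar\partial f)$, the Lorentz index $p$ in (6.6) cannot be lowered.

### The critical case

Let $sp=2$ and $p>1$. We use a variant of the logarithmic example given for $s=1$ in [CFMOZ]. Choose $m$ with $m(t)=1/\log(1/t)$ for small $t$. Then
$$|D^i\mu(z)|\le\frac{C_i|z|^{-i}}{\log(e+1/|z|)}\qquad(i\ge0).$$
Use Taylor's formula for $t\le|z|/2$. For larger $t$, use the bound $\operatorname{osc}(\mu,B(z,t))\le C/\log(e+1/t)$. This gives
$$S_+\mu(z)\le \frac{C|z|^{-s}}{\log(e+1/|z|)},$$
which lies in $L^p(2\mathbb D)$ because $p>1$. So $\mu\in F^s_{p,r}$ by (6.1).

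Near $0$ we have $R(t)\approx\log^2(1/t)$, and so $|\bar\partial f(z)|\approx\log(1/|z|)$. By (7.1), $\bar\partial f$ has mean zero on every disc centred at $0$. Hence $\bar\partial f\notin BMO$, and (F3) gives $\bar\partial f\notin F^s_{p,\infty}$. ∎
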